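\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mcl}{\mathcal}
\newcommand{\frk}{\mathfrak}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ep}{\varepsilon}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathbf D}
\newcommand{\En}{\mathcal E}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\title{Random walk reflected off of infinity:\\ the exact range of rates and the boundary at infinity}
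\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gwynne and Sung showed that every infinite network carries a unique continuous time random walk reflected off of $\infty$, provided that the jump rates $\frk w$ exceed a non-explicit threshold. We determine exactly which rates are allowed. With $\pi(x)$ the total conductance at $x$, the walk exists if and only if some function of finite Dirichlet energy has all of its sublevel sets of finite $\pi/\frk w$-mass. In particular, $\sum \pi/\frk w<\infty$ is always sufficient. It is also necessary for radial rates on transient transitive graphs. For the remaining rates we prove existence and uniqueness of a non-recurrent version.

We also determine where the walk hits $\infty$. It extends to a strong Markov process on the Kuramochi compactification which jumps only along edges, and this process is the Skorokhod limit of the walks on finite subgraphs. Every other c\`adl\`ag extension is a factor of it. As a consequence, we characterize the networks on which the walk extends to the Poisson boundary, a possibility raised by Gwynne and Sung.
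\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $\mcl G$ be a connected simple graph with a countably infinite vertex set $\V$ and a conductance $\frk c(x,y)>0$ on each edge. We set $\frk c(x,y)=0$ unless $x\sim y$. Degrees may be infinite, but we assume that $\pi(x):=\sum_y\frk c(x,y)$ is finite for every $x$. The \textbf{random walk} on $\mcl G$ has transition probabilities $p(x,y):=\frk c(x,y)/\pi(x)$. A \textbf{rate function} is a map $\frk w:\V\to(0,\infty)$, and its \textbf{speed measure} is
\begin{equation}\label{eqn-speed}
m(x):=\pi(x)/\frk w(x).
\end{equation}

Suppose the random walk waits an exponential time of rate $\frk w(x)$ on each visit to $x$. If it is transient and $\frk w$ is large, it escapes to $\infty$ in finite time. Gwynne and Sung \cite[Theorem 1.6]{GS} constructed a canonical recurrent process which continues past this time, the \emph{random walk reflected off of $\infty$}, and characterized it by six properties.

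Their theorem leaves two matters open. First, it applies only when $\frk w\geq\frk w_*$, where the threshold $\frk w_*$ comes from a Borel--Cantelli argument and is not explicit. Second, their process has a single state $\infty$, although its future can depend on how it got there. On locally finite graphs they attach an end of $\mcl G$ to each visit to $\infty$, and they suggest that one might be able to use the Poisson boundary instead \cite[Remark 1.7]{GS}. This paper settles both matters.
\begin{itemize}
\item Theorem~\ref{thm-rates} gives \textbf{necessary and sufficient conditions} on $\frk w$ for the reflected walk to exist. Theorem~\ref{thm-transitive} makes them explicit on transitive graphs.
\item Theorem~\ref{thm-all} is an existence and uniqueness theorem with \textbf{no hypothesis on the rates}. It reduces to the reflected walk whenever the latter exists.
\item Theorem~\ref{thm-boundary} shows that the \textbf{Kuramochi compactification} is, up to Borel isomorphism along the path, the only compactification on which the reflected walk is c\`adl\`ag and strong Markov. Theorem~\ref{thm-conv} obtains this process as a limit of walks on finite graphs.
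\item Corollary~\ref{cor-poisson} says exactly when the walk extends to the \textbf{Poisson boundary}. This fails for some Cayley graphs.
\end{itemize}

\begin{remark}[Dirichlet forms]\label{remark-forms}
For every speed measure, the finite-energy functions in $\ell^2(m)$ form a Dirichlet space, called the active reflected or Neumann space; see \cite{Sil,CF}. For $\frk w\ge \frk w_*$ it is the Dirichlet space of the reflected walk \cite[Section 3.6]{GS}. The condition \eqref{eqn-one}, through which our proof of Theorem~\ref{thm-rates} passes, is the classical recurrence criterion \cite[Theorem 1.6.3]{FOT} for this form. The general theory also provides a Hunt process on some enlarged state space \cite[Appendix A.4]{FOT}. Our concern is with the processes defined by the path properties of \cite{GS}, and with comparing all possible state spaces. The proofs do not use Dirichlet form theory.
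\end{remark}

\subsection{Finite-energy functions and continuations of the walk}

Fix a root $o\in\V$. For $f,g:\V\to\R$, let
\[
\En(f,g):=\sum_{\{x,y\}}\frk c(x,y)(f(x)-f(y))(g(x)-g(y)),\qquad \En(f):=\En(f,f),
\]
the sum being over unoriented edges. The set $\D$ of functions with $\En(f)<\infty$ is a Hilbert space with norm $\|f\|^2=f(o)^2+\En(f)$. For a non-empty finite set $A\subset\V$ and $\phi:A\to\R$, let $H_A\phi$ be the extension of $\phi$ to $\V$ of least energy. It is unique, it is linear in $\phi$, and it takes values in $[\min\phi,\max\phi]$ \cite[Proposition 1.3 and Lemma 2.3]{GS}. For $f:\V\to\R$ we write $H_Af:=H_A(f|_A)$.

For a path $X:[0,\infty)\to\V\cup\{\infty\}$, put
\[
\mcl T:=\{t:X_t\in\V\},\qquad \zeta:=\sup\mcl T,\qquad \tau_A:=\inf\{t:X_t\in A\}.
\]

\begin{defn}\label{def-cont}
A \textbf{continuation} with rate function $\frk w$ is a family of laws $\{\PP_z\}_{z\in\V}$ for such a path, with $X_0=z$ under $\PP_z$, for which the following hold for each $z$.
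\begin{enumerate}[(i)]
\item For each $t\geq0$, a.s.\ on $\{t<\zeta\}$, the path is constant near $t$ and $X_t\in\V$.
\item Almost surely, for every $t\in\mcl T$ the path is constant on some interval $[t,t+\ep]$. Almost surely, $X_{\tau_x}=x$ for every $x\in\V$ with $\tau_x<\infty$.
\item The first exit time from $z$ is exponential with rate $\frk w(z)$. The position at this time is independent of it and has law $p(z,\cdot)$.
\item For $t\geq0$ and $x\in\V$, on $\{X_t=x\}$ the conditional law of $X_{t+\cdot}$ given $\{X_s\}_{s\le t}$ is $\PP_x$.
\end{enumerate}
A continuation is \textbf{recurrent} if it satisfies (v) below, and it is a \textbf{reflected walk} if it satisfies both (v) and (vi).
\begin{enumerate}[(i)]
\setcounter{enumi}{4}
\item $\PP_z$-almost surely, the set $X^{-1}(z)$ is unbounded.
\item $\EE_z[\phi(X_{\tau_A})]=H_A\phi(z)$ for all non-empty finite $A$ and all $\phi:A\to\R$.
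\end{enumerate}
We call $\frk w$ \textbf{admissible} if there is a reflected walk with rate function $\frk w$.
\end{defn}

Property (v) forces $\zeta=\infty$, and the second sentence of (ii) is implicit in \cite{GS}, where hitting times are defined as minima. So a reflected walk is precisely a process with the six properties of \cite[Theorem 1.6]{GS}. That theorem states that for some $\frk w_*$, every $\frk w\geq\frk w_*$ is admissible and has a unique reflected walk. From it we use only that one admissible rate function exists.

\subsection{The exact range of rate functions}

Let $T$ be the first time at which $X$, started from $o$, returns to $o$ after leaving it. Following the usual cycle formula, we say that a recurrent continuation \textbf{has invariant measure $m$} if
\begin{equation}\label{eqn-invariant}
\EE_o\int_0^T\one_{\{X_t=x\}}\,dt=\frac{m(x)}{\pi(o)},\qquad\forall x\in\V.
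\end{equation}
A \textbf{unit flow from $o$ to a probability measure $\mu$} is a finitely supported antisymmetric function $\theta$ on oriented edges with $\sum_y\theta(x,y)=\one_o(x)-\mu(x)$ for all $x$. Its energy is $\sum_{\{x,y\}}\theta(x,y)^2/\frk c(x,y)$.

\begin{thm}\label{thm-rates}
For a rate function $\frk w$ with speed measure $m$, the following are equivalent.
\begin{enumerate}[(a)]
\item $\frk w$ is admissible.
\item Some recurrent continuation with rate function $\frk w$ has invariant measure $m$.
\item There is a function $f\in\D$ such that
\[
\sum_{x\,:\,f(x)\leq r}\frac{\pi(x)}{\frk w(x)}<\infty,\qquad\forall r\in\R.
\]
\item If $\theta_n$ is a unit flow from $o$ to $\mu_n$ and $\sup_x\mu_n(x)/m(x)\to0$, then the energy of $\theta_n$ tends to $\infty$.
\end{enumerate}
When these hold, the reflected walk is unique in law. The reflected walks for different admissible rate functions are time changes of one another.
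\end{thm}

Thus one can prove admissibility by exhibiting a function, and disprove it by exhibiting flows. Conditions (c) and (d) are analogs of two tests for recurrence of the ordinary walk: the existence of a finite-energy function tending to $\infty$ (see, e.g., \cite{LPS}), and the flow criterion of T.~Lyons \cite{Lyo}. By (c), for a fixed speed measure, admissibility is preserved when conductances are decreased or changed by bounded factors.

If $\frk w$ is not admissible, Properties (v) and (vi) cannot both hold, but there is still a canonical process. Let $\D_m$ be the closure of $\D\cap\ell^2(m)$ in $\D$. Let $H^m_A\phi$ be the extension of $\phi$ of least energy among those which lie in $\D_m$.

\begin{thm}\label{thm-all}
For every rate function $\frk w$ there is a continuation, unique in law, such that
\begin{equation}\label{eqn-vi'}
\EE_z[\phi(X_{\tau_A});\,\tau_A<\infty]=H_A^m\phi(z)
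\end{equation}
for all $z$, all non-empty finite $A$ and all $\phi:A\to\R$. It is recurrent if and only if $\frk w$ is admissible, and in that case it is the reflected walk.
\end{thm}

Theorem~\ref{thm-rates} gives explicit choices of the threshold in \cite{GS}.

\begin{cor}\label{cor-sum}
If $\sum_x\pi(x)/\frk w(x)<\infty$, then $\frk w$ is admissible. These are the only admissible rate functions if and only if every function in $\D$ is bounded.
\end{cor}

Networks on which all finite-energy functions are bounded were studied in \cite{GHKLW}. Regular trees of degree at least three are not among them. Nevertheless, summability is the exact condition for radial rates there, as on every transient transitive graph.

\begin{thm}\label{thm-transitive}
Let $\mcl G$ be locally finite, transient and vertex-transitive, with unit conductances.
\begin{enumerate}
\item If $\frk w(x)$ depends only on the graph distance from $o$ to $x$, then $\frk w$ is admissible if and only if $\sum_x1/\frk w(x)<\infty$.
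\item The same equivalence holds for all rate functions if and only if every harmonic function in $\D$ is constant.
\end{enumerate}
\end{thm}

The last condition says that the free and wired uniform spanning forests agree \cite[Section 7]{BLPS}. Yu \cite{Yu} showed that it also governs whether the reflected walk is equivalent to random interlacements.

\begin{remark}
Reaching $\infty$ in finite time is not enough for admissibility. On $\mathbb Z^d$ with $d\ge3$, take $\frk w(x)=(1+|x|_1)^\alpha$. The Green's function is of order $|x|^{2-d}$, so the walk reaches $\infty$ in finite expected time when $\alpha>2$. By Theorem~\ref{thm-transitive}, $\frk w$ is admissible exactly when $\alpha>d$.
\end{remark}

\subsection{Where the walk hits \texorpdfstring{$\infty$}{infinity}}

In this subsection $\frk w$ is admissible and $X$ is the reflected walk. Throughout the paper, stopping times refer to the completed, right-continuous filtration $\{\mcl F_t\}$ of the process.

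\begin{defn}\label{def-extend}
A \textbf{compactification} is a compact metrizable space $\ol\V$ which contains $\V$ as a dense set of isolated points. We say that $X$ \textbf{extends to} $\ol\V$ if under each $\PP_z$ there is a.s.\ a c\`adl\`ag path $\ol X:[0,\infty)\to\ol\V$ which agrees with $X$ on $\mcl T$. The extension is \textbf{strong Markov} if for each bounded measurable path functional $F$ there is a bounded Borel function $\Lambda_F$ on $\ol\V$ such that
\[
\EE_z[F(\ol X_{S+\cdot})\mid\mcl F_S]=\Lambda_F(\ol X_S)
\]
for all $z$ and all finite stopping times $S$.
\end{defn}

Consider the countably many functions $\one_y$ and $H_A\one_y$, for $A$ finite and $y\in A$. We call them the \textbf{coordinates}. They embed $\V$ in a countable product of copies of $[0,1]$. The closure of the image is the \textbf{Kuramochi compactification} $\K$. Every function $H_A\phi$ extends continuously to $\K$.

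\begin{thm}\label{thm-boundary}
\begin{enumerate}
\item \textup{(Existence).} $X$ extends to $\K$. Almost surely, every discontinuity of the extension $X^\K$ is a jump from a vertex to a neighboring vertex.
\item \textup{(Markov property).} $X^\K$ is strong Markov.
\item \textup{(Maximality).} If $X$ extends to a compactification $\ol\V$, then there is a Borel map $\Psi:\K\to\ol\V$ such that a.s.\ $\ol X_t=\Psi(X^\K_t)$ for all $t\ge0$. Moreover, a.s.\ $\ol X$ is continuous at every $t\notin\mcl T$.
\item \textup{(Uniqueness).} If in addition $\ol X$ is strong Markov, then there is also a Borel map $\Psi':\ol\V\to\K$ such that a.s.\ $X^\K_t=\Psi'(\ol X_t)$ for all $t\geq0$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm-conv}
Let $\mcl G_n$ be finite connected subgraphs which contain $o$ and increase to $\mcl G$. Let $X^n$ be the Markov chain which jumps from $x$ to $y$ at rate $\frk w(x)p(x,y)$ whenever $\{x,y\}$ is an edge of $\mcl G_n$. If all processes start at $o$, then $X^n\to X^\K$ in law in the Skorokhod space $D([0,\infty),\K)$.
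\end{thm}

This strengthens \cite[Lemma 4.1]{GS}, which concerns the order of the visits to a fixed finite set.

The Poisson boundary is only a measure space, so a topology has to be chosen before one can ask whether $X$ extends to it. We allow every choice. Suppose the random walk $\{Z_n\}$ on $\mcl G$ is transient. A compactification is a \textbf{model of the Poisson boundary} if $Z_n$ converges in it a.s.\ to a point $Z_\infty$, and every bounded harmonic function has the form $x\mapsto\EE_x[\psi(Z_\infty)]$ with $\psi$ bounded and Borel.

\begin{cor}\label{cor-poisson}
For a transient network, the following are equivalent.
\begin{enumerate}[(a)]
\item $X$ extends to some model of the Poisson boundary.
\item $\K$ is a model of the Poisson boundary.
\item Every bounded harmonic function is the pointwise limit of a uniformly bounded sequence of harmonic functions of finite energy.
\end{enumerate}
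These conditions hold for transient, one-ended plane triangulations of bounded degree. They fail for the Cartesian product of the $3$-regular tree with $\mathbb Z$. In both examples the conductances are equal to one.
\end{cor}

\begin{remark}[Earlier work on the boundary]
The idea of using a Kuramochi-type boundary as the state space of a reflected process is due to Fukushima \cite{Fuk}, for Brownian motion in a bounded domain. For the ordinary random walk, Ancona, Lyons and Peres \cite{ALP} proved by crossing estimates that finite-energy functions converge along the path, and Kasue \cite{Kas} studied its convergence in $\K$. Our Lemma~\ref{lem-osc} is a crossing estimate in the same spirit. Mathieu and Tokushige \cite{MT} realized a reflecting walk on the Gromov compactification of a hyperbolic group of conformal dimension less than two. At the level of semigroups, the convergence in Theorem~\ref{thm-conv} is studied in \cite{KMW}.
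\end{remark}

\section{Sojourns and excursions}\label{sec-prelim}

In Section~\ref{sec-general} we show that a continuation is determined by its rates and its hitting distributions. Section~\ref{sec-energy} contains the energy estimates on which the later proofs rest.

Fix finite sets $\V_n\ni o$ which increase to $\V$. We will use two standard facts. First, point evaluations are continuous on $\D$. Hence a bounded sequence in $\D$ which converges pointwise also converges weakly, and its limit lies in every closed subspace which contains the sequence. Second, minimality gives $\En(H_Af,g)=0$ whenever $g\in\D$ vanishes on $A$. So $\En(f-H_Af)=\En(f)-\En(H_Af)$ for $f\in\D$, and Fatou's lemma gives
\begin{equation}\label{eqn-approx}
\En(f-H_{\V_n}f)\to0,\qquad\forall f\in\D.
\end{equation}

\subsection{General continuations}\label{sec-general}

The next lemma is essentially \cite[Lemmas 3.10 and 3.11]{GS}. We give the proof since we need it without (v) and (vi).

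\begin{lem}\label{lem-basic}
Let $X$ be a continuation.
\begin{enumerate}
\item If $S$ is a stopping time and $x\in\V$, then on $\{S<\infty,X_S=x\}$ the conditional law of $X_{S+\cdot}$ given $\mcl F_S$ is $\PP_x$.
\item Almost surely, each set $X^{-1}(x)$, $x\in\V$, is a union of intervals $[a,b)$ with $X_b\sim x$, and only finitely many of these intervals meet any bounded set.
\item Almost surely, $\mcl T$ has full Lebesgue measure in $[0,\zeta)$.
\end{enumerate}
\end{lem}
\begin{proof}
By (iv), the first assertion holds at the times $S_k:=2^{-k}(\lfloor 2^kS\rfloor+1)$, conditionally on $\mcl F_S$ and $X_{S_k}$. On $\{X_S=x\}$, the path equals $x$ on $[S,S_k]$ for large $k$. Describe a path started at $x$ by its first holding time and the path which follows it. For large $k$, the descriptions of $X_{S+\cdot}$ and $X_{S_k+\cdot}$ have the same second entry, and their first entries differ by at most $2^{-k}$. Sending $k\to\infty$ gives the first assertion.

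Now apply this assertion, (ii) and (iii) at the successive times when $X$ enters and leaves $x$. The holding times at $x$ are i.i.d.\ exponential variables, so the entrance times cannot accumulate. This gives the second assertion. The third follows from (i) and Fubini's theorem.
\end{proof}

We call the intervals $[a,b)$ the \textbf{sojourns} at $x$. We call $b$ a \textbf{step time}, at which $X$ makes a \textbf{step} from $x$ to $X_b$. Let $W\subset\V$ be finite. By Lemma~\ref{lem-basic}, the locations of the successive sojourns in $W$ form a Markov chain, possibly killed, with transition probabilities
\begin{equation}\label{eqn-pW}
p_W(x,y):=\sum_zp(x,z)\,\PP_z[\tau_W<\infty,\ X_{\tau_W}=y]\geq p(x,y),\qquad x,y\in W.
\end{equation}
Given this chain, the lengths of the sojourns are independent exponential variables with rates given by $\frk w$. The \textbf{trace} $X^W$ is obtained by concatenating these sojourns, and is set to $\infty$ if they run out. Approximating a chain by its traces is a classical method \cite{Fre}, which also underlies the uniqueness proof in \cite{GS}.

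\begin{lem}\label{lem-unique}
Two continuations with the same rate function and the same hitting distributions on finite sets agree in law.
\end{lem}
\begin{proof}
These data determine the law of each trace. So it suffices to show that for fixed $t$, a.s.\ $X^{\V_n}_t=X_t$ for large $n$. If $t\geq\zeta$, both sides equal $\infty$. If $t<\zeta$, then a.s.\ $X$ stays at one vertex during some interval $[t,t+\ep]$. The time $r_n$ spent outside $\V_n$ before $t$ tends to zero by Lemma~\ref{lem-basic}. Hence $X_t^{\V_n}=X_{t+r_n}=X_t$ for large $n$.
\end{proof}

\subsection{Energy estimates}\label{sec-energy}

A recurrent continuation is a concatenation of i.i.d.\ excursions from its starting point. Each vertex is visited by an excursion with positive probability, so a.s.\ every vertex is visited at arbitrarily large times. Condition \eqref{eqn-invariant} says that the expected number of sojourns at $x$ during $[0,T)$ is $\pi(x)/\pi(o)$. By the cycle formula for finite Markov chains, this holds if and only if $\pi|_W$ is invariant for $p_W$ for every finite $W\ni o$.

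\begin{lem}\label{lem-sub}
Let $X$ be a recurrent continuation with invariant measure $m$. Let $\lambda\geq0$ and $u:\V\to[0,1]$. Suppose that for all finite $W\ni o$ and all $x\in W\setminus\{o\}$,
\begin{equation}\label{eqn-sub}
u(x)\leq\frac{\pi(x)}{\pi(x)+\lambda m(x)}\sum_{y\in W}p_W(x,y)u(y).
\end{equation}
Then $\En(u)+\lambda\sum_{x\neq o}m(x)u(x)^2\leq\pi(o)$.
\end{lem}
\begin{proof}
By the invariance of $\pi|_W$ and then \eqref{eqn-sub},
\begin{align*}
\frac12\sum_{x,y\in W}\pi(x)p_W(x,y)(u(x)-u(y))^2
&=\sum_{x\in W}\pi(x)u(x)\Big(u(x)-\sum_{y\in W}p_W(x,y)u(y)\Big)\\
&\leq\pi(o)-\lambda\sum_{x\in W\setminus\{o\}}m(x)u(x)^2 .
\end{align*}
Since $\pi(x)p_W(x,y)\geq\frk c(x,y)$, we conclude by letting $W$ increase to $\V$.
\end{proof}

For the rest of this section, $X$ is a reflected walk. Put $\frk c_W(x,y):=\pi(x)p_W(x,y)$. For $x\in W$, the function $H_W\one_x-\one_x$ vanishes on $W$. Using (vi), we get
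\begin{equation}\label{eqn-trace-lap}
\En(H_Wf,H_W\one_x)=\En(H_Wf,\one_x)=\sum_z\frk c(x,z)(f(x)-H_Wf(z))=\sum_{y\in W}\frk c_W(x,y)(f(x)-f(y)).
\end{equation}
Taking $f=\one_y$ shows that $\frk c_W$ is symmetric. Therefore
\begin{equation}\label{eqn-trace}
\text{$X$ has invariant measure $m$,}\quad\text{and}\quad \En(H_Wf)=\frac12\sum_{x,y\in W}\frk c_W(x,y)(f(x)-f(y))^2.
\end{equation}

Let $f\in\D$, let $o\in U\subset W$ be finite sets, and start $X$ at $o$. List the sojourns in $W$ which begin during $[0,T]$. A \textbf{$W$-transition} from $x$ to $y$ is a pair of consecutive sojourns in this list, located at $x$ and $y$. Each step between two vertices of $W$ up to time $T$ is such a transition. Let $Q(W,U)$ be the sum of $(f(x)-f(y))^2$ over the $W$-transitions which are not steps between two vertices of $U$.

The expected numbers of $W$-transitions and of steps from $x$ to $y$ are $\frk c_W(x,y)/\pi(o)$ and $\frk c(x,y)/\pi(o)$, respectively. Since $\En(H_Wf)\le\En(f)$, it follows from \eqref{eqn-trace} that
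\begin{equation}\label{eqn-Q}
\EE_o[Q(W,U)]\leq\frac{2\delta_U(f)}{\pi(o)},\qquad\text{where}\quad\delta_U(f):=\sum_{\{x,y\}\not\subset U}\frk c(x,y)(f(x)-f(y))^2.
\end{equation}
This bound is uniform in $W$, and it tends to zero as $U$ increases to $\V$.

Let $\wh X^U_t$ be the location of the last sojourn in $U$ which begins at or before time $t$. This is a right-continuous step function of $t$.

\begin{lem}\label{lem-osc}
Let $f\in\D$ and $r>0$. Then
\begin{equation}\label{eqn-max}
\PP_o\big[\exists t\in\mcl T\cap[0,T]:|f(X_t)-f(o)|\geq r\big]\leq\frac{\En(f)}{\pi(o)r^2}.
\end{equation}
If $f$ takes values in $[0,1]$, then for every finite $U\ni o$ and every integer $k\geq1$,
\begin{equation}\label{eqn-osc}
\PP_o\big[\exists t\in\mcl T\cap[0,T]:|f(X_t)-f(\wh X^U_t)|\geq 2/k\big]\leq\frac{2k^3\delta_U(f)}{\pi(o)}.
\end{equation}
\end{lem}
\begin{proof}
Let $W_n:=\{o\}\cup\{x\in\V_n:|f(x)-f(o)|\geq r\}$. On the event in \eqref{eqn-max}, for all large $n$, the first and last $W_n$-transitions give $Q(W_n,\{o\})\geq2r^2$. So \eqref{eqn-max} follows from \eqref{eqn-Q} and Fatou's lemma.

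For $0\le j<k$, let $I_j:=(j/k,(j+1)/k)$ and $W_{n,j}:=U\cup\{x\in\V_n:f(x)\notin I_j\}$. If $t$ is as in \eqref{eqn-osc}, some $I_j$ lies between $f(\wh X_t^U)$ and $f(X_t)$. Take $n$ so large that $X_t\in\V_n$. Consider the sojourns in $W_{n,j}$ from the last sojourn in $U$ before $t$ up to the one which contains $t$. None of them has an $f$-value in $I_j$, and only the first is in $U$. Hence some $W_{n,j}$-transition crosses $I_j$ and ends outside $U$. Thus $\sum_jQ(W_{n,j},U)\geq k^{-2}$ for all large $n$, and we conclude as before.
\end{proof}

On a finite network with at least two vertices, the ordinary continuous time walk satisfies (i)--(vi), and the results of this subsection hold for it with the same proofs.

\section{Admissible rate functions}\label{sec-rates}

We construct a continuation for every rate function in Section~\ref{sec-change}. We prove Theorem~\ref{thm-rates} in Section~\ref{sec-rates-proof} and Theorem~\ref{thm-all} in Section~\ref{sec-all}. The explicit conditions are derived in Section~\ref{sec-explicit}.

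\subsection{Changing the rates}\label{sec-change}

Let $X^0$ be a reflected walk with an arbitrary admissible rate function $\frk w_0$. Given any rate function $\frk w$, define
\[
\ell_s(x):=\frac{\frk w_0(x)}{\pi(x)}\int_0^s\one_{\{X^0_r=x\}}\,dr,\qquad C_s:=\sum_xm(x)\ell_s(x),\qquad s_*:=\sup\{s:C_s<\infty\}.
\]
Each sojourn at $x$ adds an exponential variable of rate $\pi(x)$ to $\ell(x)$, and hence one of rate $\frk w(x)$ to $C$. By Lemma~\ref{lem-basic}, $C$ is the integral of an a.e.\ positive function. So it is a homeomorphism from $[0,s_*)$ onto an interval $[0,\zeta)$, and $\zeta=\infty$ if $s_*=\infty$. Note that
\begin{equation}\label{eqn-before}
C_s<\infty\ \text{ and }\ X^0_s\in\V\quad\Longrightarrow\quad s<s_*,
\end{equation}
because $X^0$ then stays at the same vertex for a while. Define
\begin{equation}\label{eqn-def-X}
X_{C_s}:=X^0_s\quad\text{for } s<s_*,\qquad X_t:=\infty\quad\text{for }t\geq\zeta.
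\end{equation}

\begin{lem}\label{lem-change}
The process \eqref{eqn-def-X} is a continuation with rate function $\frk w$. If $s_*=\infty$ a.s.\ for each starting point, then it is a reflected walk.
\end{lem}
\begin{proof}
Clearly $\zeta=\sup\mcl T$. Properties (ii) and (iii) follow from those of $X^0$ and \eqref{eqn-before}.

For (iv), use the finite stopping time $\rho:=\inf\{s:C_s>t\}$ of $X^0$. If $t<\zeta$, then $X_t=X^0_\rho$. If $t\geq\zeta$, then $\rho=s_*$ and $C_\rho=\zeta<\infty$, so $X^0_\rho=\infty=X_t$ by \eqref{eqn-before}. The path $X|_{[0,t]}$ is determined by $X^0|_{[0,\rho]}$. On $\{X_t\in\V\}$, the path $X_{t+\cdot}$ is obtained by applying \eqref{eqn-def-X} to $X^0_{\rho+\cdot}$. So (iv) follows from Lemma~\ref{lem-basic} for $X^0$.

For (i), let $B$ be the set of times in $[0,\zeta)$ near which $X$ is not constantly equal to a vertex. For $s<s_*$, the images under $C$ of the sojourns in $[0,s]$ have total length $C_s$. Hence $B$ is Lebesgue-null. Now $X$ consists of an exponential holding time $\sigma$ followed by an independent path, which has its own null set $B'$. If $t\in B$, then $t-\sigma\in B'\cup\{0\}$. This has probability zero since $\sigma$ has a density. (A similar argument appears in \cite[Lemma 3.7]{GS}.)

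If $s_*=\infty$, then $C$ is a homeomorphism of $[0,\infty)$, so (v) and (vi) pass from $X^0$ to $X$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-rates}}\label{sec-rates-proof}

We show that each of (a)--(d) is equivalent to
\begin{equation}\label{eqn-one}
\text{the constant function $1$ belongs to $\D_m$.}
\end{equation}
We already know from \eqref{eqn-trace} that (a) implies (b).

\medskip\noindent\textit{Step 1: (b) implies \eqref{eqn-one}.}
Take a continuation as in (b), and for $\lambda>0$ let $u_\lambda(x):=\EE_x[e^{-\lambda\tau_o}]$. Let $W\ni o$ be finite and start from $x\in W\setminus\{o\}$. Then $\tau_o$ is at least the first holding time plus the time needed to reach $o$ from the beginning of the next sojourn in $W$. Since $\frk w/(\frk w+\lambda)=\pi/(\pi+\lambda m)$, this gives \eqref{eqn-sub} for $u_\lambda$. By Lemma~\ref{lem-sub}, the functions $u_\lambda$ lie in $\D\cap\ell^2(m)$ and are bounded in $\D$. By recurrence they tend to $1$ pointwise as $\lambda\to0$. Hence $1\in\D_m$.

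\medskip\noindent\textit{Step 2: \eqref{eqn-one} implies (c).}
Choose $g_n\in\D\cap\ell^2(m)$ with $\|1-g_n\|\leq2^{-n}$. Then $f:=\sum_{n\ge1}|1-g_n|$ belongs to $\D$. For a positive integer $N>2r$, the set $\{f\leq r\}$ is contained in $\bigcup_{n\leq N}\{g_n\geq1/2\}$, which has finite $m$-mass.

\medskip\noindent\textit{Step 3: (c) implies (a).}
Start $X^0$ at $o$ and let $T$ be its return time. By \eqref{eqn-trace}, $\EE_o[\ell_T(x)]=1/\pi(o)$ for every $x$. So for $f$ as in (c), a.s.
\[
\sum_{x\,:\,f(x)\leq r}m(x)\ell_T(x)<\infty,\qquad\forall r\in\R.
\]
By \eqref{eqn-max}, a.s.\ $f$ is bounded on $\{x:\ell_T(x)>0\}$. Hence $C_T<\infty$ a.s. The excursions are i.i.d., so $s_*=\infty$ a.s.\ under $\PP_o$. The same holds under $\PP_z$, by Lemma~\ref{lem-basic} at the time $\tau_z$. Lemma~\ref{lem-change} now gives (a).

\medskip\noindent\textit{Step 4: (c) implies (d).}
We may replace $f$ by $|f|$. Suppose that $\theta_n,\mu_n$ are as in (d), and that the energies are at most $M$ along a subsequence. Along this subsequence,
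\[
\sum_x\mu_n(x)f(x)=f(o)+\sum_{\{x,y\}}\theta_n(x,y)(f(y)-f(x))\leq f(o)+\sqrt{M\En(f)}.
\]
So there is an $r$, independent of $n$, with $\mu_n(f\leq r)\geq1/2$. This is impossible, since $m(f\leq r)<\infty$ and $\sup_x\mu_n(x)/m(x)\to0$.

\medskip\noindent\textit{Step 5: (d) implies \eqref{eqn-one}.}
Suppose that the squared distance $\kappa$ from $1$ to $\D_m$ is positive. Let $\mcl G_n\ni o$ be finite connected subgraphs increasing to $\mcl G$, and let $\En_n$ be the energy on $\mcl G_n$. Fix $\lambda>0$. Let $u_n$ minimize $\En_n(u)+\lambda\sum_{x\in\mcl G_n}m(x)u(x)^2$ subject to $u(o)=1$, and let $\Phi_n$ be the minimum. Then $0\leq u_n\leq1$, and $\Phi_n$ is non-decreasing in $n$ and at most $\pi(o)+\lambda m(o)$. By Fatou's lemma, a subsequential pointwise limit $u$ of the $u_n$ lies in $\D\cap\ell^2(m)$ and satisfies
\[
\lim_n\Phi_n\geq\En(u)=\|1-u\|^2\geq\kappa.
\]
Fix $n$ with $\Phi_n\geq\kappa/2$. The Euler--Lagrange equation, with the sum over edges of $\mcl G_n$, is
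\[
\sum_y\frk c(x,y)(u_n(x)-u_n(y))+\lambda m(x)u_n(x)=\Phi_n\one_o(x),\qquad x\in\mcl G_n.
\]
Summing over $x$ shows that $\mu:=\lambda mu_n/\Phi_n$ is a probability measure on $\mcl G_n$. The equation also shows that $\theta(x,y):=\frk c(x,y)(u_n(x)-u_n(y))/\Phi_n$, on the edges of $\mcl G_n$, is a unit flow from $o$ to $\mu$. Its energy is at most $1/\Phi_n\leq2/\kappa$, and $\mu\leq2\lambda m/\kappa$. Since $\lambda$ is arbitrary, (d) fails.

\medskip
This proves the equivalences. Uniqueness follows from Lemma~\ref{lem-unique}. Step 3 exhibits the reflected walk as a time change of $X^0$, where $\frk w_0$ was any admissible rate function. \qed

\subsection{Proof of Theorem~\ref{thm-all}}\label{sec-all}

Uniqueness follows from Lemma~\ref{lem-unique}. For existence, we check \eqref{eqn-vi'} for the process \eqref{eqn-def-X}. Let $\tau$ be the hitting time of $A$ by $X^0$. By \eqref{eqn-before}, $X$ hits $A$ if and only if $C_\tau<\infty$. So we must show that $u(x):=\EE_x[\phi(X^0_\tau);C_\tau<\infty]$ equals $H^m_A\phi$.

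For $\nu:\V\to[0,\infty)$, put
\[
\En_\nu(f):=\En(f)+\sum_x\nu(x)f(x)^2,\qquad u_\nu(x):=\EE_x\Big[\phi(X^0_\tau)\exp\Big(-\sum_y\nu(y)\ell_\tau(y)\Big)\Big].
\]
We claim that
\begin{equation}\label{eqn-fk}
\En_\nu(u_\nu)\leq\En_\nu(f)\qquad\text{for every extension $f$ of $\phi$.}
\end{equation}
First let $\nu$ be supported on a finite set $W\supset A$. The strong Markov property at $\tau_W$ gives $u_\nu=H_Wu_\nu$. Conditioning on the first sojourn gives
\[
(\pi(x)+\nu(x))u_\nu(x)=\sum_{y\in W}\frk c_W(x,y)u_\nu(y),\qquad x\in W\setminus A.
\]
By \eqref{eqn-trace-lap}, this says that $u_\nu|_W$ minimizes the convex function $g\mapsto\En_\nu(H_Wg)$ subject to $g|_A=\phi$. Since $\En_\nu(H_Wf)\leq\En_\nu(f)$, we get \eqref{eqn-fk}. For general $\nu$, let $\nu_n:=\nu\one_{\V_n}$. Then $u_{\nu_n}\to u_\nu$ pointwise, and \eqref{eqn-fk} follows from Fatou's lemma.

Now take $\nu=\lambda m$ with $0<\lambda\le1$. Comparing with $\phi\one_A$ in \eqref{eqn-fk}, we see that the functions $u_{\lambda m}$ lie in $\D\cap\ell^2(m)$ and are bounded in $\D$. They converge pointwise to $u$ as $\lambda\to0$. Hence $u\in\D_m$, and $\En(u)\leq\En(f)$ for every extension $f\in\D\cap\ell^2(m)$ of $\phi$. These extensions are dense among the extensions in $\D_m$, because an approximating sequence can be corrected on the finite set $A$. So $u=H_A^m\phi$.

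If $X$ is recurrent, then \eqref{eqn-vi'} with $\phi=1$ gives \eqref{eqn-one}, so $\frk w$ is admissible. If $\frk w$ is admissible, then $X$ is the reflected walk by Step 3 of Section~\ref{sec-rates-proof}. \qed

\subsection{Summable rates and transitive graphs}\label{sec-explicit}

\begin{proof}[Proof of Corollary~\ref{cor-sum}]
If $m(\V)<\infty$, condition (c) holds with $f=0$. If (c) holds with a bounded $f$, then $m(\V)<\infty$. Finally, suppose that $f\in\D$ is unbounded, and choose distinct vertices $x_k$ with $|f(x_k)|\geq k$. Let $m$ equal $1$ at each $x_k$ and be summable over the other vertices. Then $m(\V)=\infty$, and (c) holds for $|f|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-transitive}]
\textit{Step 1: general rates.} By Corollary~\ref{cor-sum}, for the second assertion we must decide when $\D$ contains an unbounded function. Let $\D_0$ be the closure in $\D$ of the finitely supported functions. The effective resistance $R$ from a vertex to $\infty$ is finite and does not depend on the vertex. By Dirichlet's principle, $f(x)^2\leq R\,\En(f)$ for $f\in\D_0$. By the Royden decomposition \cite[Chapter 9]{LP}, each element of $\D$ is the sum of an element of $\D_0$ and a harmonic element of $\D$. So if the harmonic functions in $\D$ are constant, then all functions in $\D$ are bounded.

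Otherwise, the Hilbert space $\mathbf H$ of harmonic functions in $\D$ which vanish at $o$ is non-zero. Let $b_x\in\mathbf H$ represent evaluation at $x$. Then $b_{Z_n}$ is an $\mathbf H$-valued martingale. The distance $\|b_x-b_y\|$ is the supremum of $|h(x)-h(y)|$ over harmonic $h$ with $\En(h)\leq1$, so it is invariant under automorphisms. Therefore
\[
\EE_o\|b_{Z_n}\|^2=n\,\EE_o\|b_{Z_1}\|^2\to\infty.
\]
By the uniform boundedness principle, $\mathbf H$ contains an unbounded function.

\medskip\noindent\textit{Step 2: radial rates.} On an amenable transitive graph, every harmonic function of finite energy is constant \cite[Sections 6 and 7]{BLPS}, so Step 1 applies. Assume then that $\mcl G$ is non-amenable. Let $B_n$ and $S_n$ be the ball and sphere of radius $n$ about $o$. There is a $\delta>0$ with $|S_n|\geq\delta|B_{n-1}|$ for all $n\geq1$.

Choose a geodesic from $o$ to each vertex of $S_n$, and let $\theta_n$ be the average of the unit flows along these geodesics. For $1\leq k\leq n$, the values of $\theta_n$ on the edges from $S_{k-1}$ to $S_k$ are non-negative and sum to one. By transitivity, each of them is at most
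\[
\frac{|B_{n-k}|}{|S_n|}\leq\delta^{-1}(1+\delta)^{1-k}.
\]
Summing over $k$, we see that the energies of the $\theta_n$ are bounded.

If $m$ is radial, then $\sum_{n=1}^N\theta_n\,m(S_n)/m(B_N)$ is a unit flow from $o$ to $m\one_{B_N}/m(B_N)$. By convexity, its energy is bounded in $N$. So (d) fails if $m(\V)=\infty$. The converse is Corollary~\ref{cor-sum}.
\end{proof}

\section{The boundary at infinity}\label{sec-boundary}

From now on $X$ is a reflected walk. We prove Theorem~\ref{thm-boundary} in Sections~\ref{sec-path} through~\ref{sec-max}, Theorem~\ref{thm-conv} in Section~\ref{sec-finite}, and Corollary~\ref{cor-poisson} in Section~\ref{sec-poisson}.

Since $\mcl T$ is dense, an extension $\ol X$ is unique when it exists, and it is adapted. By Lemma~\ref{lem-basic}, each $t\notin\mcl T$ has a neighborhood during which $X$ avoids any given finite set. Hence $\ol X_t\in\V$ if and only if $t\in\mcl T$.

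\subsection{Finite-energy functions along the walk}\label{sec-path}

\begin{prop}\label{prop-cadlag}
Let $f\in\D$. Almost surely, $t\mapsto f(X_t)$ extends from $\mcl T$ to a c\`adl\`ag function $t\mapsto f_t$ on $[0,\infty)$ which is continuous except at step times.
\end{prop}
\begin{proof}
By Lemma~\ref{lem-basic}, it is enough to work under $\PP_o$ on the interval $[0,T]$. By \eqref{eqn-max}, $f(X)$ is a.s.\ bounded there. After truncating and rescaling, we may therefore assume that $0\leq f\leq1$.

Choose finite sets $U_k\ni o$ with $\sum_kk^3\delta_{U_k}(f)<\infty$. By \eqref{eqn-osc} and the Borel--Cantelli lemma, a.s.\ $f(\wh X^{U_k})\to f(X)$ uniformly on $\mcl T\cap[0,T]$. The functions $f(\wh X^{U_k})$ are c\`adl\`ag, and $\mcl T$ is dense and contains $T$. So they converge uniformly on $[0,T]$ to a c\`adl\`ag function.

If $t$ is not a step time, the square of the jump of $f(\wh X^{U_k})$ at $t$ is at most $Q(U_k,U_k)$. By \eqref{eqn-Q}, this tends to zero a.s. So the limit has no jump at any such time.
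\end{proof}

Applying Proposition~\ref{prop-cadlag} to the coordinates proves the first assertion of Theorem~\ref{thm-boundary}.

\begin{remark}
The Tutte embedding $H$ of \cite{GS} has finite energy. So Proposition~\ref{prop-cadlag} shows that $H(X)$ jumps only along embedded edges, even if the images of some ends are not single points. In particular, filling in these edges gives a continuous curve, as is needed to state the scaling limit conjecture of \cite[Section 6.3]{GS}.
\end{remark}

\begin{lem}\label{lem-quasi}
For each $f\in\D$ there is a Borel function $\wt f:\K\to[-\infty,\infty]$ such that a.s.\ $f_t=\wt f(X^\K_t)$ for all $t\geq0$.
\end{lem}
\begin{proof}
By \eqref{eqn-approx}, we can choose $f^k=H_{\V_{n_k}}f$ with $\En(f-f^k)\leq8^{-k}$. Each $f^k$ extends continuously to $\K$, and we set $\wt f:=\limsup_kf^k$. Apply \eqref{eqn-max} to $f-f^k$, which vanishes at $o$, with $r=2^{-k}$. By the Borel--Cantelli lemma, a.s.\ $f^k(X)\to f(X)$ uniformly on the part of $\mcl T$ in each excursion. By right continuity, $f^k(X^\K_t)\to f_t$ for all $t$.
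\end{proof}

\subsection{The strong Markov property}\label{sec-markov}

Let $S$ be a finite stopping time. For a non-empty finite set $W$, let $R_W$ be the first time $t\geq S$ with $X_t\in W$. We claim that
\begin{equation}\label{eqn-hit}
\PP_z[X_{R_W}=y\mid\mcl F_S]=H_W\one_y(X^\K_S),\qquad\forall y\in W.
\end{equation}
Let $S_k\downarrow S$ be the dyadic times from the proof of Lemma~\ref{lem-basic}. By (i), a.s.\ $X_{S_k}\in\V$, so \eqref{eqn-hit} holds at $S_k$ by (vi). By Lemma~\ref{lem-basic}, for large $k$ the first vertex of $W$ visited from time $S_k$ on is $X_{R_W}$. Also $X_{S_k}\to X_S^\K$, and $H_W\one_y$ is continuous on $\K$. Conditioning on $\mcl F_S$ and sending $k\to\infty$ gives \eqref{eqn-hit}.

\begin{proof}[Proof of Theorem~\ref{thm-boundary}, Markov property]
By the monotone class theorem, it suffices to treat $F(\omega)=\prod_{i=1}^j\varphi_i(\omega_{t_i})$ with each $\varphi_i$ continuous on $\K$. Let $\Lambda(x):=\EE_x[F(X^\K)]$ for $x\in\V$, and write $R_n:=R_{\V_n}$. By Lemma~\ref{lem-basic} at the time $R_n$ and by \eqref{eqn-hit},
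\[
\EE_z[F(X^\K_{R_n+\cdot})\mid\mcl F_S]=H_{\V_n}\Lambda(X^\K_S).
\]
Since $\mcl T$ is dense, $R_n\downarrow S$. By right continuity and bounded convergence, the left side tends a.s.\ to $\EE_z[F(X^\K_{S+\cdot})\mid\mcl F_S]$. So we can take $\Lambda_F:=\limsup_nH_{\V_n}\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-boundary}, uniqueness]
Suppose that $\ol X$ is strong Markov. By \eqref{eqn-hit}, for each $W$ and $y$ there is a Borel function $\Lambda_{W,y}$ on $\ol\V$ such that
\[
H_W\one_y(X_S^\K)=\Lambda_{W,y}(\ol X_S)\quad\text{a.s., for every finite stopping time $S$.}
\]
Both sides are optional processes evaluated at $S$. By the section theorem \cite[Chapter IV]{DM}, two optional processes which agree a.s.\ at every bounded stopping time are indistinguishable. We also have $\one_y(X^\K_t)=\one_y(\ol X_t)$ for all $t$. Define $\Psi'(\xi)$ to be the point with coordinates $\Lambda_{W,y}(\xi)$ and $\one_y(\xi)$ if this point lies in $\K$, and $o$ otherwise.
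\end{proof}

\subsection{Maximality}\label{sec-max}

A continuous function on $\ol\V$ need not have finite energy. The next lemma uses the walk itself to construct finite-energy functions which separate its level sets.

\begin{lem}\label{lem-separate}
Let $A,B\subset\V\setminus\{o\}$ be disjoint, possibly infinite sets. Suppose that for each starting point, a.s.\ $X$ alternates between $A$ and $B$ only finitely many times before $\tau_o$. Then there is a $g\in\D$ such that a.s., for every $L<\infty$,
\[
\inf\{g(X_t):t\leq L,\ X_t\in A\}>0\qquad\text{and}\qquad\sup\{g(X_t):t\leq L,\ X_t\in B\}<0.
\]
\end{lem}
\begin{proof}
Let $N_A$ be the largest $k\geq0$ for which there are times $t_1<\dots<t_k<\tau_o$ with $X_{t_i}\in B$ for odd $i$ and $X_{t_i}\in A$ for even $i$. Define $N_B$ by exchanging $A$ and $B$. Set
\[
u_A(x):=\EE_x[2^{-N_A}],\qquad u_B(x):=\EE_x[2^{-N_B}],\qquad g:=u_A-u_B.
\]

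Deleting an initial segment of $X|_{[0,\tau_o]}$ cannot increase $N_A$. Hence $u_A$ satisfies \eqref{eqn-sub} with $\lambda=0$, and so does $u_B$. By Lemma~\ref{lem-sub}, $g\in\D$.

If $X_0\in A$, then $N_B=N_A+1$. Thus $g=u_A/2$ on $A$, and likewise $g=-u_B/2$ on $B$. It remains to show that $u_A(X)$ and $u_B(X)$ are bounded away from zero on bounded time intervals. For a finite set $W\subset\{u_A\leq\ep\}$, the strong Markov property gives
\[
\EE_x[2^{-N_A};\tau_W<\tau_o]\leq\EE_x[u_A(X_{\tau_W});\tau_W<\tau_o]\leq\ep.
\]
Let $W$ increase to $\{u_A\leq\ep\}$, and then let $\ep\to0$. Since $2^{-N_A}>0$ a.s., we find that a.s.\ $u_A(X)$ is bounded away from zero on $\mcl T\cap[0,\tau_o)$. Apply this again after each step out of $o$, and note that $u_A(o)=1$. The same argument works for $u_B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-boundary}, maximality]
Let $\varphi:\ol\V\to\R$ be continuous. For rationals $a<b$, let $A$ and $B$ be the sets of vertices other than $o$ at which $\varphi<a$ and $\varphi>b$, respectively. Since $\varphi(\ol X)$ is c\`adl\`ag, Lemma~\ref{lem-separate} applies. Call the resulting function $g^{a,b}$, and let $\wt g^{a,b}$ be as in Lemma~\ref{lem-quasi}. We work on the a.s.\ event that Proposition~\ref{prop-cadlag} and these two lemmas hold for all $a,b$.

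Let $t\notin\mcl T$, and let $v$ be either $\varphi(\ol X_t)$ or $\varphi(\ol X_{t-})$. If $v<a$, then $X_s\in A$ for all $s\in\mcl T$ close to $t$ on the corresponding side. Since $t$ is not a step time, $s\mapsto g_s^{a,b}$ is continuous at $t$. Hence $\wt g^{a,b}(X^\K_t)>0$. In the same way, $\wt g^{a,b}(X^\K_t)<0$ if $v>b$. It follows that $v=\varphi^*(X^\K_t)$, where
\[
\varphi^*(\xi):=\sup\{a\in\mathbb Q:\wt g^{a,b}(\xi)<0\text{ for some rational }b>a\}.
\]
This is a Borel function on $\K$. In particular, $\varphi(\ol X_{t-})=\varphi(\ol X_t)$.

Finally, embed $\ol\V$ in $[0,1]^{\mathbb N}$ by continuous functions $\varphi_1,\varphi_2,\dots$. Let $\Psi$ be the identity on $\V$. For $\xi\in\K\setminus\V$, let $\Psi(\xi):=(\varphi_j^*(\xi))_j$ if this point lies in $\ol\V$, and $\Psi(\xi):=o$ otherwise.
\end{proof}

\subsection{Finite approximation}\label{sec-finite}

\begin{proof}[Proof of Theorem~\ref{thm-conv}]
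Let $\pi_n(x)$ be the total conductance at $x$ in $\mcl G_n$. Then $X^n$ is the walk on the finite network $\mcl G_n$ with speed measure $m$, so Section~\ref{sec-energy} applies to it. Write $X^\infty:=X^\K$ and $\pi_\infty:=\pi$. For a finite set $U\ni o$ contained in $\mcl G_n$, let $X^{n,U}$ be the trace of $X^n$ on $U$, and define $\wh X^{n,U}$ as before Lemma~\ref{lem-osc}.

\medskip\noindent\textit{Step 1: the traces converge.}
The chain $X^{n,U}$ jumps from $x$ to $y\neq x$ at rate $\frk c^n_U(x,y)/m(x)$, where $\frk c^n_U$ is the analog of $\frk c_U$ for $\mcl G_n$. Harmonic extensions from $U$ to $\mcl G_n$ converge pointwise to the corresponding energy-minimizing extensions \cite[Proposition 2.5]{GS}. By \eqref{eqn-pW} and dominated convergence, $\frk c_U^n\to\frk c_U$. Hence $X^{n,U}\to X^{\infty,U}$ in law in the Skorokhod space.

\medskip\noindent\textit{Step 2: the traces approximate the walks uniformly in $n$.}
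Energies on $\mcl G_n$ are bounded by energies on $\mcl G$. So, for $f$ as in Theorem~\ref{thm-rates}(c), \eqref{eqn-max} and \eqref{eqn-invariant} show that the probability that the first excursion of $X^n$ spends more than $\ep$ units of time outside $U$ is at most
\[
\frac{\En(f)}{\pi_n(o)r^2}+\frac{m(\{f\leq f(o)+r\}\setminus U)}{\pi_n(o)\ep},\qquad\forall r>0.
\]
Thus the time spent outside $U$ tends to zero in probability as $U\uparrow\V$, uniformly over those $n\leq\infty$ for which $U\subset\mcl G_n$. By \eqref{eqn-osc}, applied to finitely many coordinates at a time, the same is true of the uniform distance in $\K$ between $X^n$ and $\wh X^{n,U}$ over the first excursion. Both statements extend to the first $N$ excursions, for any fixed $N$.

The paths $\wh X^{n,U}$ and $X^{n,U}$ make the same sequence of jumps, at times which differ by at most the time spent outside $U$. Moreover, the total length of the first $N$ sojourns at $o$ tends to $\infty$ in probability as $N\to\infty$, uniformly in $n$. So the Skorokhod distance between $X^n$ and $X^{n,U}$ tends to zero in probability as $U\uparrow\V$, with the same uniformity. Together with Step 1, this proves the theorem \cite[Theorem 3.2]{Bil}.
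\end{proof}

\subsection{The Poisson boundary}\label{sec-poisson}

\begin{proof}[Proof of Corollary~\ref{cor-poisson}]
Let $t_0=0$, and let $t_{n+1}$ be the first step time after $t_n$. Then $Z_n:=X_{t_n}$ is the ordinary random walk. Since $Z$ is transient and $X$ is recurrent, $t_\infty:=\lim t_n$ is finite. It is not a step time, because steps accumulate at it from the left. Hence $Z_n$ converges in $\K$ to $Z_\infty^\K:=X^\K_{t_\infty}$, and $t_\infty\notin\mcl T$. Let $\nu_x$ be the law of $Z^\K_\infty$ under $\PP_x$. Since $Z$ can reach $x$ from $o$, we have $\nu_x\ll\nu_o$.

\medskip\noindent\textit{Step 1: (a) and (b) are equivalent.}
If $X$ extends to $\ol\V$, then $Z_n$ converges in $\ol\V$ to $\Psi(Z_\infty^\K)$ by maximality. So (a) implies (b). The converse holds because $X$ extends to $\K$.

\medskip\noindent\textit{Step 2: (b) implies (c).}
Let $h(x)=\int\psi\,d\nu_x$ with $|\psi|\leq1$. Polynomials in the coordinates have finite energy and are dense in $C(\K)$. By truncating them, we find $f_k\in C(\K)$ of finite energy with $|f_k|\leq1$ and $f_k\to\psi$ $\nu_o$-a.e. The harmonic functions $h_k(x):=\int f_k\,d\nu_x$ are bounded by one and converge pointwise to $h$.

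Let $\sigma_n$ be the exit time of $Z$ from $\V_n$. The function $x\mapsto\EE_x[f_k(Z_{\sigma_n})]$ is harmonic on $\V_n$ and equals $f_k$ elsewhere, so its energy is at most $\En(f_k)$. It converges pointwise to $h_k$ as $n\to\infty$. By Fatou's lemma, $h_k\in\D$.

\medskip\noindent\textit{Step 3: (c) implies (b).}
Let $h_k\to h$ be as in (c). By Proposition~\ref{prop-cadlag} and Lemma~\ref{lem-quasi}, the bounded martingale $h_k(Z_n)$ converges to $\wt h_k(Z^\K_\infty)$. So $h_k(x)=\int\wt h_k\,d\nu_x$, and the $\wt h_k$ are bounded in $L^\infty(\nu_o)$. Any weak-$*$ limit point $\psi$ satisfies $h(x)=\int\psi\,d\nu_x$.

\medskip\noindent\textit{Step 4: the examples.}
A transient, one-ended plane triangulation of bounded degree has a circle packing which fills the unit disk. The random walk converges in this packing to a point of the unit circle, and this limit realizes the Poisson boundary \cite{ABGN}. Let $r_x$ be the radius of the circle of $x$. The map from vertices to centers has energy
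\[
\sum_{\{x,y\}}(r_x+r_y)^2\leq2\sum_x\deg(x)r_x^2<\infty.
\]
By Proposition~\ref{prop-cadlag}, $X$ extends to the closure of the set of centers. So (a) holds.

On the product of the $3$-regular tree with $\mathbb Z$, let $h\in\D$ be harmonic. Then $(x,n)\mapsto h(x,n+1)-h(x,n)$ is harmonic and square summable, so it vanishes by the maximum principle. Thus $h$ does not depend on $n$, and finiteness of its energy forces it to be constant. On the other hand, non-constant bounded harmonic functions on the tree lift to the product. So (c) fails.
\end{proof}

\end{document}
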